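# Horndeski fermion-boson stars beyond Buchdahl's limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Static fermion-boson stars have been found numerically in the Horndeski model where a massive complex scalar couples to the Einstein tensor with coefficient $c_4$, and their compactness was reported to stay below Buchdahl's value $4/9$. We prove that this limit fails for every $c_4>0$, every coupling scale and every scalar mass, and that the optimal bound is the black hole value $1/2$. The stars we construct are regular, asymptotically flat and nodeless, and their fluid is incompressible, with finite positive pressure. The value $4/9$ is exceeded at every fluid density below a critical one. We also identify the field strength that controls the violation, and prove a Buchdahl theorem for stars that stay below its threshold.

## 1. Introduction

Telling a horizonless object from a black hole depends on how compact the object can be. In General Relativity (GR), a static isotropic star with non-increasing density obeys Buchdahl's inequality $GM/R<4/9$ [1]. Incompressible stars approach this value as their central pressure diverges. It is natural to ask whether the gap between $4/9$ and $1/2$ survives when gravity has a scalar degree of freedom.

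We consider the Horndeski model with a kinetic coupling to the Einstein tensor. Its neutron stars were studied for a massless scalar in [2, 3]. Its boson stars were obtained in [4, 5], where stable configurations of the wider effective theory reach a compactness of about $0.35$ [5]. Roque and Ureña-López [6] added a fluid and constructed fermion-boson, or hybrid, stars numerically. From a scan of incompressible configurations they concluded that Buchdahl's limit holds for coupling scales $\Lambda\ge M_{\rm Pl}^{1/3}m^{2/3}$, whatever the density, and they left smaller $\Lambda$ open. Hybrid stars have since been studied through gravitational decoupling [7] and in other scalar-tensor theories [8]. We know of no existence proof and no proved compactness bound for the stars of [6].

Objects beyond $4/9$ are known in other settings. Numerical examples appear with a real time-dependent scalar [9], in Einstein-scalar-Gauss-Bonnet gravity [10], and in semiclassical gravity [11]. Mazur and Mottola [12] continued the incompressible GR star past the limit, at the price of a pressure singularity around a core of negative pressure. Their geometry is the starting point of our first construction. Our use of shooting follows the existence proof for GR boson stars by Bizoń and Wasserman [13].

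In this paper we prove that, for $c_4>0$ and arbitrary $\Lambda$ and $m$, regular hybrid stars exist with compactness arbitrarily close to $1/2$. For this sign of the coupling, the result settles the regime left open in [6] and reverses the conclusion in the regime studied there. It does not conflict with the numerical data of [6], because our solutions have arbitrarily small scalar amplitude, below the range scanned there.

Section 2 presents the model. Section 3 contains two existence theorems. Section 4 gives the optimal bound and a criterion under which Buchdahl's limit does hold. Section 5 discusses the scope of the results, and two lemmas are proved in the Appendix. We use signature $(-,+,+,+)$ and $\hbar=c=1$.

## 2. Theoretical framework

### 2.1 The gravity sector

Up to a total derivative, the Lagrangian studied in [6] is

$$\mathcal L_{\rm grav}=\tfrac12M_{\rm Pl}^2\mathcal R-(g^{\mu\nu}+\eta G^{\mu\nu})\nabla_\mu\phi\nabla_\nu\bar\phi-m^2\phi\bar\phi,\qquad \eta=\frac{2c_4M_{\rm Pl}}{\Lambda^3}. \tag{1}$$

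A perfect fluid with energy density $\epsilon$ and pressure $p$ is minimally coupled to the metric. Throughout, $\eta>0$ and $m>0$. The coupling defines a critical density $\epsilon_\Lambda=M_{\rm Pl}^2/\eta$.

We use units with $M_{\rm Pl}=\eta=1$. Lengths are then measured in $\sqrt\eta$, densities in $\epsilon_\Lambda$, and $m$ stands for $m\sqrt\eta$. For $c_4=1/2$, the region explored in [6] is $m\le1$, and the incompressible stars shown there have $\epsilon\le0.01$.

### 2.2 Hybrid stars

Take

$$ds^2=-N^2dt^2+\frac{dr^2}{B}+r^2d\Omega^2,\qquad \phi=\sigma(r)e^{i\omega t},\qquad B=b^2=1-\mu r^2 .$$

The mass function is $M(r)=4\pi\mu r^3$, so $3\mu$ is the mean density. The Einstein tensor enters through

$$\rho\equiv-G^t{}_t=3\mu+r\mu',\qquad Z\equiv1+G^r{}_r=1-\mu+\frac{2BN'}{rN}, \tag{2}$$

and $B'=r(\mu-\rho)$. We also define

$$w=\frac{\omega^2\sigma^2}{N^2},\qquad u=B\sigma'^2,\qquad U=2u\,(r^{-2}-1)-m^2\sigma^2,\qquad F=N(1-w). \tag{3}$$

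In ordinary units $w=\eta\omega^2\sigma^2/(M_{\rm Pl}N)^2$.

Hydrostatic equilibrium, $(Np)'=-\epsilon N'$, makes $p$ a function of $N$. The reduced Lagrangian is $r^2b^{-1}[F\rho+N(w-uZ-m^2\sigma^2+p)]$. Varying $N$, $b$ and $\sigma$ gives

$$(1+w-u)(1-\rho)=1-\epsilon+U+\frac{2Bu'}{r}, \tag{4a}$$

$$\frac{2BF'}{r}+(1-\mu)F=N(1+p+U+3uZ), \tag{4b}$$

$$(r^2bNZ\sigma')'=\frac{r^2}{b}\Big[m^2N-(1-\rho)\frac{\omega^2}{N}\Big]\sigma . \tag{4c}$$

These are the structure equations of [6], rearranged. The angular equation follows from the Bianchi identity. Since $F'=(1+w)N'-2\omega^2\sigma\sigma'/N$, equation (4b) is equivalent to

$$(1+w-3u)Z=1+p+U+2w(1-\mu)+\frac{4B\omega^2\sigma\sigma'}{rN^2}. \tag{5}$$

Our results rest on the form of (4b). The role that the lapse plays in GR is taken there by $F$, and $F$ can be negative while $N$ stays positive.

By a *regular star* we mean a solution on $[0,\infty)$ with the following properties.

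- $N>0$ and $B>0$ everywhere. The pressure is positive for $r<R$, and $p=\epsilon=0$ for $r>R$.
- $N,\mu,\sigma$ are smooth functions of $r^2$ on $[0,R]$ and on $[R,\infty)$, and $p,B,N,N',\sigma,\sigma'$ are continuous at $R$.
- At infinity $N\to1$, $N'\to0$, $M\to M_T<\infty$, and $\sigma,\sigma'$ decay exponentially.

This is the regularity of the incompressible GR star. By (5), matching $N,B,\sigma,\sigma'$ where $p=0$ makes $Z$ and $N'$ continuous, so there is no surface layer. The compactness is

$$C=\frac{M(R)}{8\pi R}=\frac{1-B(R)}2 .$$

Section 4 compares it with the estimator used in [6].

For an incompressible fluid, $N(\epsilon+p)=k$ is constant and the surface lies at $N=k/\epsilon$. Put $a=1-\epsilon$, so that $N(1+p)=k+aN$. Where $\sigma>0$ we use the unknowns $F,\sigma,\mu$ and $v=\sigma'/(r\sigma)$. The lapse is recovered from

$$W=\sqrt{F^2+4\omega^2\sigma^2},\qquad N=\frac{W+F}2,\qquad H\equiv Nw=\frac{W-F}2,\qquad \theta\equiv\frac HW . \tag{6}$$

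Differentiation gives

$$N'=(1-\theta)(F'+2rvH),\quad H'=\theta(2rvN-F'),\quad r\theta'=-2(1-\theta)\Gamma,\quad \Gamma\equiv\frac{r\theta(F'-rvF)}{W}. \tag{7}$$

Set $\zeta=WZ$, so that the flux in (4c) is $r^3b(1-\theta)\sigma\zeta v$. Equations (5), (4b), (4a) and (4c) become, in this order,

$$[1-3(1-\theta)u]\,\zeta=k+N(a+U)+2H(1-\mu+2Bv), \tag{8a}$$

$$2BF'/r=k-(1-\mu)F+N(a+U)+3(1-\theta)u\zeta, \tag{8b}$$

$$r\mu'=1-3\mu-(1-\theta)D, \tag{8c}$$

$$r(\zeta v)'+\zeta v\,(2+\Sigma+2\Gamma)=\frac1B\Big(m^2W-\frac{HD}{\sigma^2}\Big), \tag{8d}$$

where

$$u=r^2B\sigma^2v^2,\qquad \Sigma=1+r^2v+\frac{r^2(\mu-\rho)}{2B},\qquad D=\frac{a+U+4B^2\sigma^2v\,(rv'+\Sigma v)}{1-(1-\theta)u}.$$

The first two equations give $\zeta$ and $F'$ explicitly. The last two form a linear system for $r\mu'$ and $rv'$. Such systems can degenerate in this model [4], so we check solvability in each region below.

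## 3. Analytical results

**Theorem 1.** *Let $m>0$ and $4/9<C_*<1/2$. For every sufficiently small $\sigma_0>0$ there is a regular star with $\sigma(0)=\sigma_0$ and constant density*

$$\epsilon=\epsilon_\Lambda-2m^2\sigma_0^2 .$$

*Its scalar field has no nodes, $0<\omega<m$, and its pressure decreases strictly outwards. As $\sigma_0\to0$, $C\to C_*$ and $M_T/M(R)\to1$.*

The density in Theorem 1 is close to the critical one. The next result shows that no such tuning is needed to pass $4/9$.

**Theorem 2.** *Let $m>0$ and $0<\epsilon<\epsilon_\Lambda$. For every $w_0$ in a neighbourhood of $1$ and every sufficiently large $p_0$, there is a regular star with constant density $\epsilon$, central pressure $p_0$ and $w(0)=w_0$. Its scalar field has no nodes, $0<\omega<m$, its pressure decreases strictly outwards, and*

$$C=\frac49+\frac{2\epsilon}{27p_0}\,(w_0-1)+O(p_0^{-3/2}). \tag{9}$$

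*The same expansion holds for $M_T/(8\pi R)$. In particular, $C>4/9$ if $w_0>1$ and $p_0$ is large.*

### 3.1 The shooting scheme

Both proofs integrate outwards from the centre and then select $\omega$. The first lemma starts the integration.

**Lemma 1.** *Consider $rX'=r^2\mathcal A(r^2,X,V)$ and $rV'=\mathcal B(r^2,X,V)$, with $\mathcal A,\mathcal B$ smooth in their arguments and in some parameters. Suppose that $\mathcal B(0,X_0,V_0)=0$ and that the eigenvalues of $\partial_V\mathcal B$ there have negative real parts. Then, for all nearby parameters and values of $X(0)$, there is a unique local solution, smooth in $r^2$, with $V(0)$ near $V_0$. It depends smoothly on these data.*

We apply it to rescaled versions of $X=(F,\sigma)$ and $V=(\mu,v)$.

The second lemma handles infinity. Fix a Schwarzschild exterior, $N^2=B=1-r_s/r$ for $r\ge R_*>r_s>0$. On it, (4c) reads

$$(r^2B\sigma')'+r^2(\omega^2/B-m^2)\sigma=0. \tag{10}$$

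For $\omega=m$ the coefficient of $\sigma$ exceeds $m^2r_sr$. Sturm comparison with $(r^2\sigma')'+\sigma=0$ then shows that solutions have infinitely many zeros. Hence we can fix $\bar\omega<m$, as close to $m$ as we like, and $R_1$, such that some nontrivial solution with $\omega=\bar\omega$ has two zeros in $(2R_*,R_1)$.

These zeros persist under small changes of the coefficients. By Sturm separation we obtain:

**(O)** If $N,B,Z,\rho$ are close enough to their Schwarzschild values on $[2R_*,R_1]$, every solution of (4c) with $\omega=\bar\omega$ vanishes somewhere in that interval.

Put $\gamma=\frac12\sqrt{m^2-\bar\omega^2}$.

**Lemma 2.** *Fix $R_2>R_1$ sufficiently large. Consider solutions on $[0,R_2]$ with a regular centre, $\sigma(0)>0$ and $Z>0$, depending continuously on $\omega\in[\omega_1,\omega_2]\subset(0,\bar\omega]$. Suppose they are in vacuum at $R_2$, with $(N,B)$ sufficiently close to Schwarzschild and $(\sigma,\sigma')$ sufficiently small there. Assume that*

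*(i) for $\omega=\omega_1$, $\sigma>0$ on $[0,R_2]$ and $\sigma'/\sigma>-\gamma$ at $R_2$;*

*(ii) for $\omega=\omega_2$, $\sigma$ has a zero in $(0,R_2)$.*

*Then one of these solutions extends to $[0,\infty)$, with $\sigma$ positive everywhere and $\sigma,\sigma'$ exponentially decaying. On $[R_2,\infty)$ it has $N'>0$ and $N'\to0$, and the total variations of $M$ and $\ln(N/b)$ are $O(\sigma(R_2)^2)$.*

Dividing $N$, $\omega$ and $k$ by $N(\infty)$, which is close to $1$, then gives a regular star with $\omega<m$. This rescaling leaves $p$, $w$ and $C$ unchanged. All estimates below are uniform for $\omega\in[\omega_1,\omega_2]$.

### 3.2 Stars near the critical density

*Proof of Theorem 1.* Set

$$k=\sqrt{1-2C_*}<\tfrac13,\qquad \delta=\sigma_0,\qquad \sigma=\delta s,\qquad a=2m^2\delta^2,\qquad [\omega_1,\omega_2]=[mk,\bar\omega].$$

We prescribe $s(0)=1$ and $F(0)=(3k-1)/2<0$.

The quantities $a,u,U,D$ all carry a factor $\delta^2$. At $\delta=0$, equations (8b) and (8c) are solved by

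$$\mu=\tfrac13,\qquad b_*=\sqrt{1-r^2/3},\qquad F_*=\tfrac12(3k-b_*). \tag{11}$$

This is the Schwarzschild interior solution beyond Buchdahl's limit. The function $F_*$ increases, vanishes at $r_0=\sqrt{3(1-9k^2)}$, and reaches $k$ at $R_*=\sqrt{6C_*}$.

Also at $\delta=0$, equation (8c) does not contain $v'$, and the total coefficient of $rv'$ in (8d) is

$$A=\zeta+v\,\partial_v\zeta+4BHv=k+2H(1-\mu+6Bv). \tag{12}$$

For small $\delta$, the linear system is therefore solvable on bounded sets where $A$, $B$ and $s$ stay away from zero.

*The core, $r<r_0$.* For $F<0$ the functions (6) are smooth in $(F,\delta s)$. At $\delta=0$ they reduce to $N=0$, $H=W=-F$ and $\theta=1$. The right side of (8d) at $v=0$ is then $2m^2W(1-s^{-2})/B$. Thus $s=1$, $v=0$ completes (11) to a solution, and $A\ge k$ along it.

At the centre, the Jacobian of $(r\mu',rv')$ with respect to $(\mu,v)$ is $-3$ times the identity. By Lemma 1 and continuous dependence, for any small $\tau>0$ the solution exists on $[0,r_0-\tau]$ once $\delta$ is small. There,

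$$(F,\mu,s,v)\to(F_*,\tfrac13,1,0)\qquad\text{as }\delta\to0.$$

*The layer, $|r-r_0|\le\tau$.* Here $W$ becomes small. Suppose provisionally that

$$|F|,\ \ |\mu-\tfrac13|,\ \ |s-1|,\ \ |v|\ \le\kappa, \tag{13}$$

with $\kappa$ small and independent of $\tau$ and $\delta$. For small $\delta$ we then have $A,\zeta\ge k/2$, and (8b) gives $F'-rvF>0$. Since $W\ge2\omega\delta s$,

$$0\le\Gamma\le O(\delta^{-1}).$$

By (7), $N'$ and $H'$ are bounded. The derivative $\theta'=O(\delta^{-1})$ enters $\zeta'$ only multiplied by $u=O(\delta^2)$. Solving (8) therefore gives

$$\frac{2BF'}r=k-(1-\mu)F+O(\delta^2),\qquad r\mu'=1-3\mu+O(\delta),\qquad A\,rv'=-2\zeta\Gamma v+O(1), \tag{14}$$

with constants independent of $\tau$ and $\delta$.

The only unbounded term in (14) decreases $|v|$. Hence, as $\delta\to0$,

$$|v|+|s-1|\le K\tau+o(1),\qquad F=F_*+o(1),\qquad \mu=\tfrac13+o(1),$$

with $K$ independent of $\tau$. For small $\tau$ these bounds are strictly stronger than (13). For each $\delta>0$ the system is regular on the set (13), so the solution crosses the layer.

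*The envelope, $r>r_0$.* For $F>0$ the system is again smooth in $\delta$. At $\delta=0$ we have $H=\theta=0$, $N=F_*$ and $\zeta=k$, and (4c) becomes

$$k\,(r^2b_*s')'=m^2r^2F_*s/b_* .$$

This linear equation is regular at $r_0$. Its solution $s_*$ with $s_*(r_0)=1$ and $s_*'(r_0)=0$ is positive and increasing. Letting $\delta\to0$ and then $\tau\to0$ shows that $s\to s_*$ in $C^1$, up to and slightly beyond $R_*$.

Because $F_*'(R_*)>0$, the lapse reaches $k/\epsilon$ at a radius $R$ that depends continuously on $\omega$ and tends to $R_*$. On $[0,R]$ we have $F'/r\to1/(6b_*)$ and $vH\to0$ uniformly. By (7), $N'>0$ for $0<r\le R$. Thus $p=k/N-\epsilon$ is finite and decreases strictly to zero.

*The exterior.* Continue with the vacuum equations, which are regular for small $(\sigma,\sigma')$ (see the Appendix). Since $F_*(R_*)=b_*(R_*)=k$, the metric converges up to $R_2$ to Schwarzschild with $r_s=2C_*R_*$. The function $s$ converges to a solution of (10) with $s,s'>0$ at $R_*$.

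For $\omega=mk$ we have $\omega^2/B\le m^2$, so this solution keeps increasing and (i) holds. For $\omega=\bar\omega$, property (O) gives (ii). Lemma 2 now yields the star, and

$$M(r)\to\frac{4\pi}3\min(r,R_*)^3\quad\text{uniformly on }[0,\infty). \tag{15}$$

This gives the stated limits. ∎

Inside the fluid the lapse converges to $\max(F_*,0)$, whereas the continuation in [12] has lapse $|F_*|$. The scalar field replaces the pressure singularity by a smooth layer. It also replaces the negative-pressure core by a strongly redshifted one with $N\simeq\omega^2\sigma_0^2/|F_*|$ and positive pressure.

### 3.3 Stars of any subcritical density

*Proof of Theorem 2.* Now $a=1-\epsilon>0$ is fixed, and we take $k=\epsilon/3$. The reference solution is the GR star at Buchdahl's limit,

$$\mu=k,\qquad b_*=\sqrt{1-kr^2},\qquad N_*=\tfrac12(1-b_*),\qquad b_*(R_*)=\tfrac13 .$$

Its exterior fixes $\bar\omega$, $\gamma$ and $R_2$. Define

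$$\lambda=(\epsilon+p_0)^{-1/2},\qquad \alpha=\frac{4a\omega^2}{k^2},$$

and let $\omega_H$ be the frequency at which $\alpha=1/4$. We fix a small $\omega_1<\min(\omega_H,\bar\omega)$. Its size, specified below, depends only on the reference solution, $\gamma$ and $R_2$.

*The core.* Rescale

$$r=\lambda x,\qquad F=k\lambda^2f,\qquad \omega\sigma=k\lambda^2y,\qquad E=-Wv/k .$$

The central data are $f(0)=1-w_0$ and $y(0)=\sqrt{w_0}$. In these variables the system (8), with (8d) multiplied by $\lambda^2$, is smooth in $\lambda^2$. At $\lambda=0$ it gives

$$B=1,\qquad f=1-w_0+\tfrac14x^2,\qquad \zeta=k(1-4\theta E).$$

Written in the original variables, the surviving terms of (8d) are

$$r(\zeta v)'+\zeta v(3+r^2v+2\Gamma)=-\frac{a\omega^2}{N}-H\,(6v^2+4r^2v^3+4v\,rv'). \tag{16}$$

The coefficient of $rv'$ is $k(1-12\theta E)$. Neither (16) nor $D$ contains $\mu$ at $\lambda=0$, so (8c) is then a linear equation for $\mu$.

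First take $w_0=1$ and $0<\alpha\le1/4$. Then $F=kr^2/4$ and $0<\theta\le1/2$. With $z=F/W=1-2\theta$ and $\beta=2z(1+2zE)$, equations (6) and (7) give

$$r^2v=-4zE,\qquad \Gamma=\theta\beta,\qquad r\theta'=-2\theta(1-\theta)\beta,\qquad rW'/W=r^2v+z\beta .$$

Substituting $v=-kE/W$ in (16), we obtain

$$(1-12\theta E)\,x\frac{dE}{dx}=\frac{\alpha}{4(1-\theta)}-3E+18\theta E^2+\beta E\,(1-4\theta-16\theta zE). \tag{17}$$

At the centre $\theta=1/2$ and $\beta=0$, and we choose the root

$$E(0)=\tfrac16\big(1-\sqrt{1-2\alpha}\big)\le\tfrac13\alpha .$$

The Jacobian in $(\mu,E)$ is triangular, with both diagonal entries equal to $-3$. So Lemma 1 applies.

The right side of (17) is positive at $E=0$. At $E=1/8$ we use $(1-\theta)^{-1}\le1+2\theta$, $0\le\beta\le5/2$, and the fact that the last bracket is at most $z$. The right side is then at most

$$\frac{1+2\theta}{16}-\frac38+\frac{9\theta}{32}+\frac{5(1-2\theta)}{16}=-\frac{7\theta}{32}<0 .$$

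Hence $0<E<1/8$. It follows that $1-12\theta E>1/4$ and $-1/2<d\ln y/d\ln x\le0$. The core solution therefore exists for all $x$, with $0<y\le1$.

If $\alpha<1/26$, the right side of (17) at $E=\alpha$ is at most $-\alpha/2+13\alpha^2<0$. In that case $E<\alpha$, and

$$r\sigma'/\sigma>-4\alpha. \tag{18}$$

*From the core to the surface.* We now use the variables

$$\xi=\Big(\mu-k,\ \frac{N-N_*}{r^2},\ \frac{\sigma}{r^2},\ \frac{\sigma'}r\Big),\qquad \nu=|\xi_3|+|\xi_4| ,$$

which allow $\sigma$ to vanish. The function $N_*/r^2$ is smooth in $r^2$ and positive, and equals $k/4$ at $r=0$. So $w$, $u/r^2$ and $U$ are smooth in $(r^2,\xi)$ near $\xi=0$, and are $O(\nu^2)$. By (5), the same is true of $NZ-k-aN$.

At $\nu=0$, equations (4a) and (4c) form a nondegenerate triangular system for $\rho$ and $r\xi_4'$. They can therefore be solved for small $\xi$, and they give $\rho=\epsilon+O(\nu^2)$. Together with $2BN'/r=NZ-(1-\mu)N$, this yields a system smooth in $(r^2,\xi)$:

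$$r\xi'=\mathsf L\xi+O\big((r^2+|\xi|)|\xi|\big),\qquad \mathsf L\xi=(-3\xi_1,\ -2\xi_2,\ \xi_4-2\xi_3,\ -3\xi_4-\alpha\xi_3). \tag{19}$$

It holds up to the surface and can be continued slightly beyond $R_*$. In the last two components the error is $O((r^2+|\xi|)\nu)$, since $\nu=0$ is invariant.

The eigenvalues of $\mathsf L$ are $-3$, $-2$ and $-\frac52\pm\sqrt{\frac14-\alpha}$. Thus $\|e^{t\mathsf L}\|\le Ke^{-2t}$ for $t\ge0$, uniformly in $\omega\in[\omega_1,\bar\omega]$. Variation of constants, with a larger $K$, gives

$$r^2|\xi(r)|\le Kr_1^2|\xi(r_1)|+K\int_{r_1}^r\big(\tilde r^2+|\xi|\big)\,\tilde r^2|\xi|\,\frac{d\tilde r}{\tilde r}.$$

Gronwall's inequality and a continuity argument then give constants $K'$ and $\xi_0$, independent of $r_1$, such that

$$|\xi(r_1)|\le\xi_0\quad\Longrightarrow\quad|\xi(r)|\le K'(r_1/r)^2\,|\xi(r_1)|\quad\text{for }r\ge r_1 . \tag{20}$$

We take $K'\xi_0$ smaller than a fixed small constant determined by the reference solution.

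Along the core solution, the bounds on $y$ give $\xi_2,\xi_3,\xi_4=O(x^{-2})$. Hence $\rho\to\epsilon$ and $\xi_1\to0$ as $x\to\infty$. Choose $L$ so that $|\xi|<\xi_0/2$ at $x=L$ for all $\omega\in[\omega_1,\min(\omega_H,\bar\omega)]$.

If $\bar\omega\le\omega_H$, put $\omega_2=\bar\omega$. Otherwise take $\omega_2\in(\omega_H,\bar\omega)$ close to $\omega_H$. For $w_0$ near $1$ and $\lambda$ small, continuous dependence shows that the exact solution exists on $[0,L\lambda]$ for all $\omega\in[\omega_1,\omega_2]$, with $|\xi(L\lambda)|\le\xi_0$. By (20),

$$|\xi|=O(\lambda^2/r^2)\qquad\text{for }r\ge L\lambda. \tag{21}$$

The surface $N=1/3$ is therefore reached transversally near $R_*$. The vacuum continuation is within $O(\lambda^2)$ of Schwarzschild up to $R_2$.

Both $Z$ and $N'/r$ are positive throughout. In the core, $NZ$ and $2N'/r$ tend to $k(1-\theta)(1-4\theta E)>0$. Beyond it they are close to their positive reference values.

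*The frequency.* To check (i), let $\psi=rbNZ\sigma'/\sigma$. On $[L\lambda,R_2]$, equation (4c) gives

$$r\psi'=-\psi-\frac{\psi^2}{bNZ}+\frac{r^2}b\Big[m^2N-(1-\rho)\frac{\omega^2}N\Big]\ge-\psi-K_1(\psi^2+\omega^2).$$

For $\omega=\omega_1$, (18) and continuous dependence give $\psi(L\lambda)>-K_2\omega_1^2$. Here $K_1$ and $K_2\ge2K_1$ depend only on the reference solution and $R_2$.

If $\omega_1$ is small, then $\psi'>0$ wherever $\psi=-K_2\omega_1^2$. So $\psi$ stays above this value and $\sigma$ has no zero. Moreover $\sigma'/\sigma\ge-O(\omega_1^2)>-\gamma$ at $R_2$. These two requirements and $\alpha<1/26$ fix $\omega_1$.

If $\omega_2=\bar\omega$, condition (ii) follows from (O). Otherwise $\alpha>1/4$ at $\omega_2$. On $[\lambda^{2/3},\lambda^{1/3}]$, equations (19) and (21) show that $\ell=r\sigma'/\sigma$ obeys

$$r\ell'=-\ell^2-\ell-\alpha+o(1)(1+|\ell|)\le-K_3(1+\ell^2),\qquad K_3>0 .$$

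The length of this interval in $\ln r$ diverges as $\lambda\to0$. Hence $\ell$ reaches $-\infty$, that is, $\sigma$ has a zero. Lemma 2 now yields the star, with $M_T-M(R)=O(\lambda^4)$.

*The compactness.* Put $e=\lambda/(r+\lambda)$. By the core scaling and (21), inside the fluid

$$w,\ U,\ u/r^2,\ \rho-\epsilon=O(e^4),\qquad N=O\big((r+\lambda)^2\big),\qquad NZ=O(1).$$

Integrating $(r^3\mu)'=r^2\rho$ gives $\mu-k=O(e^3)$.

The function $\hat F=N_*+F(0)b_*$ has $\hat F(0)=F(0)$ and solves $2b_*^2\hat F'/r+(\epsilon-k)\hat F=k$. Subtracting this from (4b), and using $N=F+H$, we find

$$\frac{2B}r(F-\hat F)'+(\epsilon-\mu)(F-\hat F)=aH+NU+3uNZ+(\mu-k)(\hat F+2r\hat F').$$

The right side is $O(\lambda^3/(r+\lambda))$, so $F-\hat F=O(\lambda^3)$.

At the surface $F=1/3+O(\lambda^4)$ and $b=b_*+O(\lambda^3)$. Therefore

$$b(R)=\tfrac13+\tfrac23F(0)+O(\lambda^3),\qquad C=\tfrac49-\tfrac29F(0)+O(\lambda^3).$$

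Since $F(0)=\epsilon(1-w_0)/[3(\epsilon+p_0)]$, this is (9). ∎

## 4. Compactness

Every regular star has $B(R)>0$, and hence $C<1/2$. Theorem 1 shows that this cannot be improved.

**Corollary.** *For all $c_4>0$, $\Lambda>0$ and $m>0$, the supremum of $C$ over regular, nodeless, incompressible hybrid stars is $1/2$.*

Reference [6] uses the estimator $C_{99}=0.99M_T/(8\pi R_{99})$, where $M(R_{99})=0.99M_T$. By (15), the stars of Theorem 1 have

$$C_{99}\to0.99^{2/3}\,C_* .$$

This exceeds $4/9$ for $C_*\ge0.45$, and it exceeds $0.496$ for $C_*$ close to $1/2$. The violation thus holds with either definition. Theorem 2 covers the density and couplings displayed in [6], but the excess it guarantees is small and is not detected by $C_{99}$.

All our stars beyond $4/9$ have $w>1$ at the centre. Under hypotheses of Buchdahl's type, the limit cannot be reached unless $w\ge1$ somewhere. The next theorem allows any equation of state, any scalar amplitude and any number of nodes. For minimally coupled boson stars, see the related discussion in [14].

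**Theorem 3.** *Suppose a regular star has $N'\ge0$, $\rho\ge0$, $\rho(0)\le6\epsilon_\Lambda$ and non-increasing mean density. If $w<1$ everywhere, then $M(r)/(8\pi r)<4/9$ at every radius.*

*Proof.* Define

$$Y=\frac br\Big[F'-u\Big(N'+\frac Nr\Big)\Big],\qquad \Pi=2bY-\mu F,\qquad S=(2-\mu)N+\frac{5BN'}r .$$

Both $Y$ and $\Pi$ are continuous and vanish at infinity. Equation (4b) reads

$$\Pi=N\big[p+w-m^2\sigma^2+2uZ-(1-\mu)u\big].$$

We differentiate this using $(Np)'=-\epsilon N'$ and the following consequence of (4c):

$$(uNZ)'=\tfrac12u'NZ-\frac{2uNZ}r+\Big[m^2N-(1-\rho)\frac{\omega^2}N\Big]\sigma\sigma' .$$

The result is

$$\Pi'=-\Big(\epsilon+w+m^2\sigma^2+u-\frac{2Bu'}r\Big)N'+\mu uN'+\frac{2\rho\omega^2\sigma\sigma'}N+\frac{uN}r(\rho-3\mu-4Z).$$

By (4a), the first bracket equals $\rho(1+w-u)+2u/r^2$. Collecting terms gives the first identity below. Differentiating $2bY=\Pi+\mu F$ then gives the second:

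$$\Pi'=-\frac{r\rho Y}b-\mu u\Big(N'+\frac Nr\Big)-\frac{2uS}r,\qquad 2bY'=F\mu'-\frac{2uS}r . \tag{22}$$

The hypotheses give $F>0$, $0\le\mu\le2$ and $S\ge0$. So $Y$ is non-increasing, and therefore nonnegative. Then $\Pi$ is also non-increasing and nonnegative.

We finish as in Buchdahl's argument [1], with $F$ in place of the lapse. Fix $r_1$ with $\mu(r_1)>0$, and denote values there by a subscript $1$. For $r\le r_1$,

$$F'\ge\frac{rY}b\ge\frac{rY_1}{\sqrt{1-\mu_1r^2}} .$$

Integrating, and using $\Pi_1\ge0$, we get

$$F_1-F(0)\ge\frac{Y_1(1-b_1)}{\mu_1}\ge F_1\,\frac{1-b_1}{2b_1}.$$

Thus $(3b_1-1)F_1\ge2b_1F(0)>0$. So $b_1>1/3$, which is the claim. ∎

The threshold $w=1$ in Theorem 3 is the value at which the correction in (9) changes sign. Note that the monotonicity hypothesis concerns the total mean density, scalar included. The stars of Section 3 have constant fluid density, and we do not claim that their total mean density is exactly monotone.

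## 5. Concluding remarks

We have proved that hybrid stars exist in the model (1) for every positive coupling, and that their optimal compactness bound is $1/2$. The bound does not return to $4/9$ as the coupling weakens. The reason is that the relevant quantity, $w=\eta\omega^2\sigma^2/(M_{\rm Pl}N)^2$, contains the redshift. Near Buchdahl's limit the lapse is small, so a weak coupling and a small amplitude can still give $w>1$.

These are statements about exact equilibria of the classical field equations, and we make no claim of stability. For a real Horndeski scalar with a purely timelike gradient, the squared speed of tensor modes [15] takes the form $(1-w)/(1+w)$ in this model. We therefore expect the region $w>1$ to have a gradient instability, although we have not analysed perturbations of the complex field. If this expectation is correct, Theorem 3 says that, within its hypotheses, Buchdahl's limit follows from stability. Our solutions also contain regions where the curvature is large compared with $1/\eta$, and there operators omitted from (1) could matter in an effective theory.

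The case $c_4<0$ remains open. For that sign $F$ is always positive, so the mechanism found here is absent, but the sign arguments in Theorem 3 no longer apply.

## Appendix. Behaviour at the centre and at infinity

*Proof of Lemma 1.* The implicit function theorem determines $V(0)$ from $\mathcal B(0,X(0),V(0))=0$. Write $h=r^2$ and $X=X(0)+h\hat X$, and let a dot denote $d/d\ln r$. Then

$$\dot h=2h,\qquad \dot{\hat X}=\mathcal A-2\hat X,\qquad \dot V=\mathcal B .$$

This autonomous system has a hyperbolic equilibrium at $h=0$, $\hat X=\mathcal A/2$, $V=V(0)$. Its eigenvalues are $2$, $-2$ and those of $\partial_V\mathcal B$.

By the unstable manifold theorem [16], the orbits that tend to it as $r\to0$ form a smooth curve. This curve is a graph over $h$ and depends smoothly on the parameters. It is the required solution. ∎

*The vacuum equations.* Let $r\ge R_*/2$, let $(N,B)$ lie in a compact subset of $(0,\infty)^2$, and put $\chi=|\sigma|+|\sigma'|$. For small $\chi$, equation (5) gives $Z$ as a smooth function of $(1/r,N,B,\sigma,\sigma')$, with $Z=1+O(\chi^2)$.

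Insert this function in (4a) and (4c), together with $B'=r(\mu-\rho)$ and $N'/N=r(Z-1+\mu)/(2B)$. The result is a linear system for $(\rho,\sigma'')$. After normalization, its diagonal entries are $1+O(\chi^2)$ and its off-diagonal entries are $O(\chi/r)$ and $O(r\chi)$. When $r\chi^2$ is small, it is smoothly solvable and gives

$$\rho=O(\chi^2),\qquad \sigma''+\frac{1+B}{rB}\,\sigma'+\frac1B\Big(\frac{\omega^2}{N^2}-m^2\Big)\sigma=O(r\chi^3), \tag{A1}$$

$$M'=4\pi r^2\rho=O(r^2\chi^2),\qquad \Big(\ln\frac Nb\Big)'=\frac{r(\rho+Z-1)}{2B}=O(r\chi^2). \tag{A2}$$

*Proof of Lemma 2.* Let $q=\sigma'/\sigma$. In the strip $-2m\le q\le-\gamma$, equation (A1) gives

$$q'=m^2-\omega^2-q^2+O\big(r^{-1}+|N-1|+|B-1|+r\sigma^2\big).$$

We have $4\gamma^2\le m^2-\omega^2\le m^2$. So, while the error is smaller than $\gamma^2$, we have $q'>0$ on the upper edge of the strip and $q'<0$ on the lower edge.

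As long as $q$ stays in the strip, $|\sigma|\le|\sigma(R_2)|e^{-\gamma(r-R_2)}$. By (A2), $M$ and $\ln(N/b)$ then vary by $O(\sigma(R_2)^2)$. For $R_2$ large and data close enough to Schwarzschild, the error therefore remains below $\gamma^2$. A solution that starts in the strip either stays in it for all $r$ or leaves it transversally.

Next, (4c) is linear in $\sigma$ and $Z>0$, so $\sigma$ and $\sigma'$ never vanish together. Let $\varphi(r)$ be the continuous polar angle of $(\sigma,-\sigma')$, with $\varphi(0)=0$. At a zero of $\sigma$ we have $\varphi'=1$, so $\varphi$ crosses odd multiples of $\pi/2$ only upwards.

Condition (i) gives $\varphi(R_2)<\arctan\gamma$ at $\omega_1$, and (ii) gives $\varphi(R_2)>\pi/2$ at $\omega_2$. Hence there is a closed interval $J$ of frequencies on which $\varphi(R_2)$ stays in $[\arctan\gamma,\arctan2m]$, taking the two extreme values at the ends of $J$. For $\omega\in J$, $\sigma$ is positive on $[0,R_2]$ and $q(R_2)$ lies in the strip.

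The frequencies for which $q$ leaves through the upper edge, and those for which it leaves through the lower edge, form two disjoint subsets of $J$. Each is relatively open, by transversality, and each contains an end of $J$. Since $J$ is connected, some frequency belongs to neither. This is Ważewski's argument [16].

For that frequency the solution is global and nodeless, and it has the stated decay and variations. Finally, $\mu$ is bounded above and below by positive multiples of $r^{-3}$, while $Z-1$ is small and decays exponentially. Hence $N'>0$ and $N'\to0$. ∎
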